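\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fD}{\mathfrak D}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\laweq}{\overset{\mathrm{law}}{=}}

\begin{document}

\title[Conformal symmetry by sparse sampling]
{Conformal symmetry of the extrema of the planar
discrete Gaussian Free Field by sparse sampling}
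\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biskup and Louidor proved that the extreme local maxima of the Discrete
Gaussian Free Field in a planar domain $D$ converge to a Cox process whose
spatial intensity $Z^D$ is conformally covariant, is characterized by a few
axioms, and is a multiple of the critical Liouville Quantum Gravity measure.
We give a short proof, for the same domains and discretizations. It rests on
the fact that a measure without atoms can be recovered from its values on a
sparse random family of small discs. One application of Kahane's interpolation
then derives conformal covariance from the Gibbs-Markov property and the
behavior under shifts and dilations, with no use of tail asymptotics or
rotation invariance. The same sample exhibits $Z^D$ as a limit of the usual
derivative approximations of critical chaos.
\end{abstract}

\maketitle

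\section{Introduction}

For finite $V\subset\Z^2$, let $h^V$ be the Discrete Gaussian Free Field (DGFF)
in $V$. This centered Gaussian field vanishes off $V$, and
$\Cov(h^V_x,h^V_y)$ is the mean number of visits that simple random walk from
$x$ pays to $y$ before it leaves $V$. Put
\[
g:=2/\pi,\qquad \alpha:=2/\sqrt g=\sqrt{2\pi},\qquad
m_N:=2\sqrt g\log N-\tfrac34\sqrt g\log\log N .
\]
In a box of side $N$, the maximum centered by $m_N$ is tight (Bramson and
Zeitouni~\cite{BZ}) and converges in law (Bramson, Ding and
Zeitouni~\cite{BDZ}). The high local maxima converge to a Poisson process with
a random intensity (Biskup and Louidor~\cite{BL1}).

In~\cite{BL2}, Biskup and Louidor extended the last result to general domains
$D$ and determined the spatial part $Z^D$ of the intensity. It transforms with
the weight $|f'|^4$ under a conformal map~$f$, and it is a multiple of the
critical Liouville Quantum Gravity (LQG) measure of the Continuum Gaussian
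Free Field (CGFF). After establishing convergence, their proof takes four
further steps. It finds the law of the position of an unusually high maximum.
It represents $Z^D$ by a truncated derivative martingale on a triangulation,
controlling oscillations inside the triangles with the DGFF on the triangular
lattice. From this it deduces rotation invariance, and then conformal
covariance. Finally, it computes the tail of the LQG measure by ballot
estimates. The account in~\cite[Lecture~10]{Bnotes} follows the same plan, and
Wong~\cite{Wong} has since obtained finer tail asymptotics for critical chaos.
We know of no other route.

Our argument starts from a law of large numbers. Scatter disjoint discs of
radius $r$ at random in $D$, and look at $Z^D$ only on their \emph{cores}, the
concentric discs of radius $\epsilon r$. Since $Z^D$ has no atoms, this sample
recovers it as $r\downarrow0$, however small $\epsilon$ is. By the Gibbs-Markov
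property, the sample consists of independent copies of one measure, weighted
by the exponential of a Gaussian field. Freezing that field at the centers of
the cores changes its covariance by $O(\epsilon)$, uniformly in the number of
discs. By Kahane's interpolation, it therefore changes Laplace functionals by
$O(\epsilon)$. Each core is now described by a single number, its mass, so its
orientation plays no role, and the law of the frozen field is exactly
conformally invariant. This proves conformal covariance. Averaging over the
masses and the centers then produces the derivative approximation of critical
LQG.

\section{Main results}

\subsection{The limit process}
Let $\fD$ consist of the non-empty bounded open sets $D\subset\C$ such that $D$
and $\partial D$ have finitely many components and no component of
$\partial D$ is a point. Call sets $D_N\subset\Z^2$ \emph{admissible} for $D$ if
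\begin{equation}\label{E:adm}
\{x:\dd_\infty(x/N,D^c)>\delta\}\subseteq D_N\subseteq
\{x:\dd_\infty(x/N,D^c)>1/N\}
\end{equation}
for each $\delta>0$ and all large $N$. Given $r_N\to\infty$ with $r_N/N\to0$, let
\[
\eta^D_N:=\sum_{x\in D_N}
1_{\{h^{D_N}_x=\max_{|y-x|\le r_N}h^{D_N}_y\}}\,
\delta_{x/N}\otimes\delta_{h^{D_N}_x-m_N}.
\]
We write $\Cox(Z)$ for the process that, given the random measure $Z$, is
Poisson with intensity $Z(\dd x)\otimes\e^{-\alpha t}\dd t$. Its law determines
that of $Z$.

\begin{theorem}[Convergence]\label{T:limit}
For each $D\in\fD$ there is an a.s.\ finite random measure $Z^D$, carried by
$D$, such that $\eta^D_N\to\Cox(Z^D)$ in law, vaguely on $\overline D\times\R$,
for all admissible $D_N$ and all $r_N$ as above. Almost surely, $Z^D$ has no
atoms and charges every non-empty open subset of $D$. If $\leb(A)=0$, then
$Z^D(A)=0$ a.s.
\end{theorem}

\subsection{Symmetries of the intensity measures}
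With $\omega^D(x,\cdot)$ denoting harmonic measure, set
\[
H^D(x,y):=\int\omega^D(x,\dd z)\log|z-y|,\qquad \rad_D(x):=\e^{H^D(x,x)}.
\]
The function $H^D$ is smooth on $D\times D$ and harmonic in each variable, and
$G^D(x,y):=g[H^D(x,y)-\log|x-y|]$ is the Green function. For a conformal
bijection $f\colon D\to D'$ we have the classical identities
\begin{equation}\label{E:green}
G^{D'}(f(x),f(y))=G^D(x,y),\qquad \rad_{D'}(f(x))=|f'(x)|\rad_D(x).
\end{equation}
For $U\subseteq D$ in $\fD$, let $\Phi^{D,U}$ be the centered Gaussian field on
$U$ with harmonic sample paths and covariance $C^{D,U}:=g(H^D-H^U)$; see
Lemma~\ref{L:bind}. Consider the following conditions on a family
$\{M^D:D\in\fD\}$. The objects on each right-hand side are independent.
\begin{enumerate}
\item[(M1)] $M^D$ is an a.s.\ finite random Borel measure on $D$.
\item[(M2)] $M^{a+sD}(a+s\,\dd x)\laweq s^4M^D(\dd x)$ for $a\in\C$ and $s>0$.
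\item[(M3)] $M^{D\cup D'}\laweq M^D+M^{D'}$ if $D\cap D'=\emptyset$, and
$M^D\laweq\e^{\alpha\Phi^{D,U}}M^U$ if $U\subseteq D$ and $\leb(D\setminus U)=0$.
\end{enumerate}

\begin{theorem}[Gibbs-Markov property]\label{T:GM}
The family $\{Z^D\}$ obeys (M1--M3). For any $U\subseteq D$ in $\fD$, the
restriction of $Z^D$ to $U$ has the law of $\e^{\alpha\Phi^{D,U}}Z^U$.
\end{theorem}

\begin{theorem}[Conformal covariance]\label{T:conf}
Let $\{M^D\}$ be a family of a.s.\ non-atomic measures obeying (M1--M3), for
instance $\{Z^D\}$. For every conformal bijection $f\colon D\to D'$ between
members of $\fD$,
\[
(M^{D'}\circ f)(\dd x)\laweq|f'(x)|^4M^D(\dd x).
\]
Equivalently, by \eqref{E:green}, the law of $\rad_D^{-4}M^D$ is conformally
invariant.
\end{theorem}

\subsection{Tail asymptotics}
Write $\ell(\lambda):=\lambda\log(1/\lambda)$, with $\ell(0):=0$, and let
$\widehat M$ be the measure $M$ divided by its total mass (zero if $M=0$).

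\begin{theorem}\label{T:tail}
There is $c_\star\in(0,\infty)$ such that, for all $D\in\fD$ and Borel
$A\subseteq D$,
\begin{equation}\label{E:tail}
\lim_{\lambda\downarrow0}
\frac{E[\widehat Z^D(A)(1-\e^{-\lambda Z^D(D)})]}{\ell(\lambda)}
=\lim_{\lambda\downarrow0}
\frac{E[Z^D(A)\e^{-\lambda Z^D(D)}]}{\log(1/\lambda)}
=c_\star\int_A\rad_D(x)^2\dd x.
\end{equation}
If $\leb(D\cap\partial A)=0$, this number also equals
\begin{equation}\label{E:argmax}
\lim_{t\to\infty}\lim_{N\to\infty}t^{-1}\e^{\alpha t}\,
P\bigl(\operatorname{argmax}h^{D_N}\in NA,\ \max h^{D_N}>m_N+t\bigr).
\end{equation}
\end{theorem}

\subsection{Uniqueness and Liouville Quantum Gravity}
Let $h$ be the CGFF in $D$, with covariance $G^D$. For $x$ at distance more
than $2r$ from $D^c$, let $h_r(x)$ be the average of $h$ over the disc
$B(x,\e^{1/4}r)$. (The factor $\e^{1/4}$ gives $h_r(x)$ the variance of the
average over a circle of radius $r$.) On the set of such $x$ define
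\begin{equation}\label{E:mu}
\mu^D_r(\dd x):=\bigl(4\log(1/r)-\alpha h_r(x)\bigr)_+\,r^2\e^{\alpha h_r(x)}\dd x .
\end{equation}

\begin{theorem}[Uniqueness]\label{T:unique}
Suppose that $\{M^D\}$ obeys (M1--M3) and, for some $c\in(0,\infty)$,
\begin{enumerate}
\item[(M4)] $\displaystyle
\lim_{\lambda\downarrow0}\frac{E[M^D(A)\e^{-\lambda M^D(D)}]}{\log(1/\lambda)}
=c\int_A\rad_D(x)^2\dd x$ for all open $A$ with $\overline A\subset D$.
\end{enumerate}
Then $c\mu^D_r\to M^D$ in law, vaguely on $D$, as $r\downarrow0$. Consequently
$M^D\laweq(c/c_\star)Z^D$.
\end{theorem}

The version of critical LQG used in~\cite{BL2} is that of Duplantier, Rhodes,
Sheffield and Vargas~\cite{DRSV}. Let $p^D_s$ be the transition density of
Brownian motion killed outside $D$, and let $\phi^D_t$ be the centered Gaussian
field with covariance $G^D_t:=2\int_{\e^{-2t}}^\infty p_s^D\,\dd s$, so that
$G^D_t\uparrow G^D$. Then $M^D_\infty$ is the limit, as $t\to\infty$, of the
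measures
\begin{equation}\label{E:SH}
M^D_t(\dd x):=\sqrt t\,\e^{\alpha\phi^D_t(x)-\frac12\alpha^2G^D_t(x,x)}
\rad_D(x)^2\dd x\qquad\text{on }D.
\end{equation}

\begin{theorem}[Identification]\label{T:LQG}
For each $D\in\fD$ we have $Z^D\laweq c_\star\sqrt{2\pi}\,M^D_\infty$. Hence
$\{M^D_\infty\}$ obeys (M1--M4) with $c=1/\sqrt{2\pi}$.
\end{theorem}

\subsection{Remarks}
(1) \emph{The statements.} These are the results of Biskup and
Louidor~\cite[Theorems 2.1, 2.4--2.6, 2.8, 2.9 and their corollaries]{BL2},
with some small gains. Their axiomatic form of Theorem~\ref{T:conf} assumes
rotation invariance where we assume the absence of atoms. Their uniqueness
theorem also assumes that null sets carry no mass, and it uses approximants
with a cutoff on oscillations. They state \eqref{E:argmax} for all open $A$,
but a condition on $\partial A$ is needed, because an open set of small area
can contain every rational point of $D$.

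\smallskip\noindent
(2) \emph{What is quoted.} No result of~\cite{BL2} is used. Besides textbook
facts, we use four results on the DGFF in a square, listed in
Section~\ref{S:inputs}, all of which are also inputs to~\cite{BL2}. Unlike that
paper, we do not need the asymptotic law of the maximizer in a square. The one
additional input is Powell's theorem~\cite{Powell} that two standard
definitions of critical LQG agree. It enters only in Section~\ref{S:LQG}, to
pass from \eqref{E:mu} to \eqref{E:SH}.

\smallskip\noindent
(3) \emph{Borrowed ideas.} Section~\ref{S:conv} and the Appendix shorten
arguments of~\cite{BL2}, and the use of shifts to identify the density in
\eqref{E:tail} also comes from there. Lemma~\ref{L:Kahane} is a form of
Kahane's inequality~\cite{Kahane}, which Junnila and Saksman~\cite{JS} used to
prove uniqueness of critical chaos. Independent weights attached to a coarse
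field at random points appear in~\cite[Section~2.3]{BDZ}. Garban, Pete and
Schramm~\cite[Section~6.3]{GPS} average over randomly placed grids to prove
conformal covariance of percolation measures. The passage from
$\lambda\log(1/\lambda)$ asymptotics to a derivative martingale is classical;
see~\cite{DL,LS}. What we believe to be new is the sampling by small cores.

\subsection{Outline}
Section~\ref{S:prelim} collects the tools and Section~\ref{S:conv} proves
Theorems~\ref{T:limit} and~\ref{T:GM}. The sampling argument and the proof of
Theorem~\ref{T:conf} are in Section~\ref{S:conf}, which can be read right after
Section~\ref{S:tools}. Sections~\ref{S:tail}, \ref{S:unique} and~\ref{S:LQG}
prove the remaining three theorems in order.

\section{Preliminaries}\label{S:prelim}

We write $M(u):=\int u\,\dd M$ and, for a random variable $X\ge0$,
\[
\LL(X):=E(1-\e^{-X}).
\]
By concavity, $\LL(sX)\le(1\vee s)\LL(X)$. The numbers $\LL(M(u))$, for $u$ in
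the set $C_c^+(D)$ of non-negative continuous functions of compact support,
determine the law of a random Radon measure on $D$ and characterize vague
convergence in law. The notation $A\asymp_\delta B$ means
$\e^{-\delta}B\le A\le\e^\delta B$. Squares are open and parallel to the axes.

\subsection{Known results for the square}\label{S:inputs}
Let $S:=(0,1)^2$ and $V_N:=NS\cap\Z^2$.
\begin{enumerate}
\item[(I1)] \cite[Theorems 1.1 and 1.3]{BL1} The process of $r_N$-local maxima
of $h^{V_N}$ tends in law to $\Cox(Z^S)$. The measure $Z^S$ is a.s.\ finite,
non-atomic, carried by $S$, and positive on non-empty open sets.
\item[(I2)] \cite[Theorem 1.1]{DZ} For every $t$, the probability that
$\{x:h^{V_N}_x\ge m_N-t\}$ contains two points at a distance in $[R,N/R]$ tends
to zero as $N\to\infty$ and then $R\to\infty$.
\item[(I3)] \cite[Lemma 3.8]{BDZ} For $D_N=V_N$, all $A\subseteq D_N$ and all
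$t\in\R$,
\begin{equation}\label{E:small}
P\bigl(\max_Ah^{D_N}\ge m_N+t\bigr)\le C\,(|A|/N^2)^{1/2}(1\vee t)\,\e^{-\alpha t}.
\end{equation}
\item[(I4)] \cite[Proposition 2.2]{BDZ}, in the form given
in~\cite[Section~1.2]{BL1}: there is $C_\star\in(0,\infty)$ with
$\LL(\lambda Z^S(S))\sim C_\star\ell(\lambda)$ as $\lambda\downarrow0$.
\end{enumerate}
By (I2), the norm used to define local maxima in (I1) is immaterial.

For a square $Q=a+sS$, a suitable translate $Q_N$ of $V_k$ with
$k=\lfloor sN\rfloor-4$ is admissible. Since $\alpha(m_k-m_N)\to4\log s$,
statements (I1--I4) hold for $Q_N$ with
\begin{equation}\label{E:square}
Z^Q(a+s\,\dd x):=s^4Z^S(\dd x).
\end{equation}

\subsection{The binding field}
Let $U\subseteq D$ be in $\fD$, with admissible $U_N\subseteq D_N$. The Markov
property of the DGFF says that
\begin{equation}\label{E:Markov}
h^{D_N}_x=h^{U_N}_x+\varphi_N(x/N),
\end{equation}
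where the summands are independent centered Gaussian fields and the second is
discrete harmonic on $U_N$. We extend $\varphi_N$ by linear interpolation. The
following lemma is proved in the Appendix.

\begin{lemma}\label{L:bind}
The field $\Phi^{D,U}$ exists, and $\varphi_N\to\Phi^{D,U}$ in law, locally
uniformly on $U$. The Lipschitz constants of $\varphi_N$ on any compact subset
of $U$ are tight.
\end{lemma}

Note also that \eqref{E:small} holds for every $D\in\fD$ and large $N$, with
$C=C(D)$. Indeed, apply \eqref{E:Markov} to $D_N\subseteq Q_N$ for a square
$Q\supset\overline D$. Given $h^{D_N}$, the second summand is non-negative at
the maximizer of $h^{D_N}$ over $A$ with probability at least $1/2$.

\subsection{Interpolation, sampling and disc averages}\label{S:tools}

\begin{lemma}[Kahane's interpolation]\label{L:Kahane}
Let $\sigma$ be a finite measure on a compact subset of $\C$. Let $X,Y$ be
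continuous centered Gaussian fields on that set whose covariances differ by at
most $\delta$ everywhere. Then
$\LL(\sigma(\e^X))\asymp_\delta\LL(\sigma(\e^Y))$.
\end{lemma}

\begin{proof}
By approximation, assume that $\sigma$ consists of finitely many masses
$\sigma_i$. For $I(z):=\sum_i\sigma_i\e^{z_i}$ we have
\[
\sum_{i,j}|\partial_i\partial_j\e^{-I}|\le(I^2+I)\e^{-I}\le2(1-\e^{-I}).
\]
Take $X,Y$ independent and let $L(t):=\LL(I(\sqrt t\,X+\sqrt{1-t}\,Y))$.
Gaussian integration by parts gives
$|L'(t)|\le\frac\delta2E\sum_{i,j}|\partial_i\partial_j\e^{-I}|\le\delta L(t)$.
Integrate over $t\in(0,1)$.
\end{proof}

We sample with Mat\'ern's hard-core process~\cite{Matern}. From a Poisson
process of intensity $r^{-2}$ in $\C$, delete every point that has another one
within distance $4r$, and call the result $\Pi_r$. This process is stationary,
with intensity $\rho r^{-2}$ for $\rho:=\e^{-16\pi}$. It will always be
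independent of everything else.

\begin{lemma}[Sampling]\label{L:sample}
For bounded measurable $F\ge0$ of compact support, the sum
$\Sigma:=\sum_{x\in\Pi_r}F(x)$ obeys, with $C$ an absolute constant,
\[
E\Sigma=\rho r^{-2}\int F(x)\,\dd x,\qquad \Var\Sigma\le C\,\|F\|_\infty E\Sigma .
\]
\end{lemma}

\begin{proof}
The first formula is the definition of the intensity. Cut the plane into cells
of side $r$ and let $\Sigma_j$ be the contribution of the $j$-th cell. A cell
holds at most one point, so $\Cov(\Sigma_j,\Sigma_k)\le\|F\|_\infty E\Sigma_j$.
Cells more than $8r$ apart contribute independently.
\end{proof}

Finally, the mean value property of $H^D$ gives
\begin{equation}\label{E:cov}
\Cov\bigl(h_r(x),h_r(y)\bigr)
=g\bigl[H^D(x,y)+\log(1/r)+k\bigl((x-y)/r\bigr)\bigr],
\end{equation}
where $k(z):=-E\log|z+\zeta-\zeta'|$ for $\zeta,\zeta'$ independent and uniform
on $B(0,\e^{1/4})$. The function $k$ is Lipschitz and equals $-\log|z|$ for
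$|z|\ge4$. Moreover $k(0)=0$, because the uniform law on the unit disc $\D$ has
logarithmic energy $1/4$. We take $h_r$ to be continuous.

\section{Convergence and the Gibbs-Markov property}\label{S:conv}

Both theorems follow from one statement, whose proof we defer to the end of the
section.

\begin{proposition}\label{P:transfer}
In the setting of \eqref{E:Markov}, suppose that $\eta^U_N\to\Cox(Z^U)$ in law,
vaguely on $U\times\R$. Then $\eta^D_N\to\Cox(\e^{\alpha\Phi^{D,U}}Z^U)$ in law,
vaguely on $U\times\R$, with $\Phi^{D,U}$ independent of~$Z^U$.
\end{proposition}

\subsection{Proofs of Theorems~\ref{T:limit} and~\ref{T:GM}}
Choose disjoint squares $Q_1,Q_2,\dots$ with closures in $D$ whose union $U$ has
full measure in $D$; Whitney squares will do. The covariances
$C^{D,Q_1\cup\dots\cup Q_n}$ are consistent in $n$ and so define a field $\Phi$
on $U$. With all ingredients independent, set
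\begin{equation}\label{E:Z}
Z^D:=\e^{\alpha\Phi}\sum_{j\ge1}Z^{Q_j}.
\end{equation}
By (I1), this measure has no atoms and charges all non-empty open subsets of
$D$. The lattice boxes of different squares are not adjacent, so their DGFFs
are independent. A compact subset of $U$ meets finitely many squares. Hence (I1)
and Proposition~\ref{P:transfer} give $\eta^D_N\to\Cox(Z^D)$ vaguely on
$U\times\R$.

Let $A\subseteq U$ be open and $F\in C^+_c(A\times(t,\infty))$. Bound
$\LL(\eta^D_N(F))\le P(\eta^D_N(F)>0)$ by \eqref{E:small}, let $N\to\infty$, and
then let $F$ increase to infinity on $A\times(t,\infty)$. This yields
\begin{equation}\label{E:smallZ}
\LL\bigl(\alpha^{-1}\e^{-\alpha t}Z^D(A)\bigr)
\le C\leb(A)^{1/2}(1\vee t)\,\e^{-\alpha t}.
\end{equation}
By outer regularity, and since $U$ carries $Z^D$, the bound extends to all Borel
$A\subseteq D$. So a null set a.s.\ carries no mass, and letting $t\to\infty$
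shows that $Z^D(D)<\infty$ a.s.

Now take $F\in C^+_c(\overline D\times\R)$ and $\delta>0$. Choose a compact
$K\subset U$ with $\leb(D\setminus K)<\delta$, and $\chi\in C_c^+(U)$ equal to
one near $K$. For large $N$, the squares of side $1/N$ centered at the points
$x/N$ with $x\in D_N$ and $\chi(x/N)\ne1$ are disjoint and, by \eqref{E:adm},
lie in $D\setminus K$. So there are at most $\delta N^2$ such $x$, and
\eqref{E:small} gives $P(\eta^D_N(F)\ne\eta^D_N(\chi F))\le C_F\delta^{1/2}$.
By \eqref{E:smallZ}, the same holds for $\Cox(Z^D)$. Letting $\delta\downarrow0$
proves Theorem~\ref{T:limit}.

In particular, the law of \eqref{E:Z} does not depend on the choice of squares,
and it agrees with \eqref{E:square} when $D$ is a square. Using the squares
$a+sQ_j$ in $a+sD$ gives (M2). The first part of (M3) holds because $\Phi$ is
independent over the components of $D$. The rest of Theorem~\ref{T:GM} is
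Proposition~\ref{P:transfer}, applied with the largest admissible sets. \qed

\subsection{Proof of Proposition~\ref{P:transfer}}
Let $F\in C_c^+(U\times\R)$ be supported in $K\times[-t,t]$ with $K\subset U$
compact, and let $K'\subset U$ be a compact neighborhood of $K$. Put
$F_\varphi(x,s):=F(x,s+\varphi(x))$. By independence and Lemma~\ref{L:bind},
$\eta^U_N(F_{\varphi_N})$ tends in law to the integral of $F_{\Phi^{D,U}}$
against $\Cox(Z^U)$. Raising the heights by $\Phi^{D,U}$ multiplies the
intensity by $\e^{\alpha\Phi^{D,U}}$. It thus suffices to show that
$\eta^D_N(F)-\eta^U_N(F_{\varphi_N})\to0$ in probability.

Choosing first $L$ and then $R$ large, we can make the following hold with
probability as close to one as we like, for all large $N$:
\begin{enumerate}
\item[(a)] on $K'$, the field $\varphi_N$ is $L$-Lipschitz and $|\varphi_N|\le L$;
\item[(b)] no two points of $\Gamma:=\{x\in NK':h^{U_N}_x\ge m_N-t-L\}$ are at a
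distance in $[R,N/R]$.
\end{enumerate}
Here (a) is Lemma~\ref{L:bind}. For (b), apply (I2) in a square
$Q\supset\overline U$; by the same lemma, $\max_{NK'}|h^{Q_N}-h^{U_N}|$ is tight
under the coupling \eqref{E:Markov}.

By (b), $\Gamma$ splits into at most $CR^2$ clusters, of diameter less than $R$
and more than $N/R$ apart. Take $N$ so large that $R<r_N<N/R$. Suppose that
$F(x/N,h^{D_N}_x-m_N)\ne0$. Then $x\in\Gamma$ by (a). For either of the fields
$h^{D_N}$ and $h^{U_N}$, every point within distance $r_N$ of $x$ at which that
field is higher also lies in $\Gamma$. So $x$ is an $r_N$-local maximum of the
field if and only if it maximizes the field over its cluster.

Both $\eta^D_N(F)$ and $\eta^U_N(F_{\varphi_N})$ are therefore sums over
clusters of $F(x/N,h^{D_N}_x-m_N)$. In the first, $x$ is the maximizer $x'$ of
$h^{D_N}$ in the cluster, and in the second it is the maximizer $x''$ of
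$h^{U_N}$. We have $|x'-x''|<R$ and
\[
0\le h^{D_N}_{x'}-h^{D_N}_{x''}\le\varphi_N(x'/N)-\varphi_N(x''/N)\le LR/N .
\]
Uniform continuity of $F$ finishes the proof. \qed

\section{Conformal covariance}\label{S:conf}

Let $\{M^D\}$ obey (M1--M3) and let $f\colon D\to D'$ be a conformal bijection.
Fix $\epsilon\in(0,\frac12]$ and put
\[
W:=M^\D(\epsilon\D),\qquad p:=\rho\pi\epsilon^2,\qquad
a_r(x):=r^4\e^{\alpha h_r(x)},\qquad b_r(x):=B\bigl(f(x),\epsilon r|f'(x)|\bigr),
\]
where $h$ is the CGFF in $D$. Let $W_1,W_2,\dots$ be independent copies of $W$,
independent of $h$. The next proposition is the main step of the paper. Its
point is that the right-hand side does not involve $f$.

\begin{proposition}\label{P:key}
Let $K\subset D$ be compact. For all sufficiently small $r$, all points
$x_1,\dots,x_n\in K$ at mutual distances at least $4r$, and all
$w_1,\dots,w_n\ge0$,
\[
\LL\Bigl(\sum_iw_i|f'(x_i)|^{-4}M^{D'}\bigl(b_r(x_i)\bigr)\Bigr)
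\asymp_{8\epsilon}\LL\Bigl(\sum_iw_i\,a_r(x_i)W_i\Bigr).
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{T:conf}}
Let $u\in C_c^+(D)$, $K:=\supp u$ and $v:=(u|f'|^{-4})\circ f^{-1}$. Let $x_i$
enumerate $\Pi_r\cap K$ and set
\begin{equation}\label{E:XY}
X_r:=\frac1p\sum_iv(f(x_i))\,M^{D'}\bigl(b_r(x_i)\bigr),\qquad
Y_r:=\frac1p\sum_iu(x_i)\,a_r(x_i)W_i .
\end{equation}
Apply Lemma~\ref{L:sample} to $X_r$ conditionally on $M^{D'}$. By Fubini's
theorem, the conditional mean is $M^{D'}(v_r)$, where
\[
v_r(y):=\frac1{\pi\epsilon^2r^2}\int_Kv(f(x))\,1_{\{y\in b_r(x)\}}\,\dd x .
\]
As $f$ is conformal, the condition $y\in b_r(x)$ reads
$|x-f^{-1}(y)|<(1+o(1))\epsilon r$, uniformly in $x\in K$. Hence $v_r\to v$
uniformly. Since $M^{D'}$ is finite and has no atoms,
$\sup_{x\in K}M^{D'}(b_r(x))\to0$, so the conditional variance tends to zero.
Thus $X_r\to M^{D'}(v)$ in probability.

Proposition~\ref{P:key}, applied conditionally on $\Pi_r$, gives
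$\LL(X_r)\asymp_{8\epsilon}\LL(Y_r)$. Therefore
\begin{equation}\label{E:main}
\LL\bigl(M^{D'}(v)\bigr)\asymp_{8\epsilon}L
\quad\text{for every limit point $L$ of $\LL(Y_r)$ as $r\downarrow0$}.
\end{equation}
The identity map of $D$ leads to the same $Y_r$. So
$\LL(M^{D'}(v))\asymp_{16\epsilon}\LL(M^D(u))$, and we let
$\epsilon\downarrow0$. \qed

\subsection{Proof of Proposition~\ref{P:key}}
Write $y_i:=f(x_i)$, $s_i:=r|f'(x_i)|$, $B_i:=B(y_i,s_i)$ and $b_i:=b_r(x_i)$.
For small $r$ we have $\overline B_i\subset f(B(x_i,2r))$, so these closed discs
are disjoint and lie in $D'$. Let $U:=\bigcup_iB_i$. The set
$D'\setminus\partial U$ has full measure in $D'$ and is the disjoint union of
$U$ and $D'\setminus\overline U$, both in $\fD$. By (M3), the restriction of
$M^{D'}$ to $U$ has the law of
\[
\e^{\alpha\Phi}\sum_iM^{B_i},\qquad\Phi:=\Phi^{D',U},
\]
with independent ingredients. By (M2), we may take $M^{B_i}(b_i)=s_i^4W_i$.

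We compute the covariance of $\Phi$ at $y\in\overline b_i$ and
$z\in\overline b_j$. By continuity, $H^{D'}(y,z)=H^{D'}(y_i,y_j)+o(1)$ as
$r\downarrow0$, uniformly in the configuration. If $i\ne j$, then
$H^U(y,z)=\log|y-z|$ and $|y-z|/|y_i-y_j|\in[1-\epsilon,1+\epsilon]$. If $i=j$,
then $H^U(y,z)$ is an average of $\log|\zeta-z|$ over $\zeta\in\partial B_i$,
and $|\zeta-z|/s_i\in[1-\epsilon,1+\epsilon]$. So, up to an error of at most
$g|\log(1-\epsilon)|+o(1)\le2g\epsilon$, the covariance $C^{D',U}(y,z)$ equals
\[
G^{D'}(y_i,y_j)=G^D(x_i,x_j)\quad(i\ne j),\qquad
g\log\frac{\rad_{D'}(y_i)}{s_i}=g\log\frac{\rad_D(x_i)}r\quad(i=j),
\]
where we used \eqref{E:green}. By \eqref{E:cov}, in both cases this is
$\Cov(h_r(x_i),h_r(x_j))$.

Condition on the measures $M^{B_i}$. Apply Lemma~\ref{L:Kahane} on
$\bigcup_i\overline b_i$ to $\sigma:=\sum_iw_i|f'(x_i)|^{-4}1_{b_i}M^{B_i}$,
the field $X:=\alpha\Phi$, and the field $Y$ equal to $\alpha h_r(x_i)$ on
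$\overline b_i$. We may take $\delta=2\alpha^2g\epsilon=8\epsilon$. Since
$\sigma(b_i)=w_ir^4W_i$, the claim follows. \qed

\section{Tails of the intensity measure}\label{S:tail}

Call a finite random measure $M$, with total mass $|M|$, \emph{tame} if
$P(|M|>t)=o(t^{-1}\log t)$ as $t\to\infty$.

\begin{lemma}\label{L:tame}
If $M$ is tame, then $E[(1\wedge\lambda|M|)^2]=o(\ell(\lambda))$ as
$\lambda\downarrow0$. Moreover, for bounded measurable $v\ge0$, the numbers
\[
\LL(\lambda M(v)),\qquad E\bigl[\widehat M(v)(1-\e^{-\lambda|M|})\bigr],\qquad
\lambda E\bigl[M(v)\e^{-\lambda|M|}\bigr]
\]
differ by $o(\ell(\lambda))$.
\end{lemma}

\begin{proof}
The first claim follows from
$E[(1\wedge\lambda|M|)^2]=2\lambda^2\int_0^{1/\lambda}tP(|M|>t)\,\dd t$. Each of
the three integrands is bounded and equals $\lambda M(v)+O(\lambda^2|M|^2)$, so
they differ by $O((1\wedge\lambda|M|)^2)$.
\end{proof}

We will use twice that, for a finite measure $\sigma$ and a centered Gaussian
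field $\Phi$,
\begin{equation}\label{E:sym}
P\bigl(\sigma(\e^{\alpha\Phi})\ge|\sigma|\bigr)\ge\tfrac12 .
\end{equation}
This holds because $\Phi\laweq-\Phi$ and $\e^{\alpha\Phi}+\e^{-\alpha\Phi}\ge2$.

\begin{proof}[Proof of Theorem~\ref{T:tail}]
For a square $Q$, (I4) gives
\[
E\bigl[(1-\e^{-\lambda|Z^Q|})^2\bigr]
=2\LL(\lambda|Z^Q|)-\LL(2\lambda|Z^Q|)=o(\ell(\lambda)),
\]
so $Z^Q$ is tame by Markov's inequality. If $D\subseteq Q$, then
$P(|Z^D|>t)\le2P(|Z^Q|>t)$ by Theorem~\ref{T:GM} and \eqref{E:sym}. Hence every
$Z^D$ is tame, and for \eqref{E:tail} it suffices to study the measures
\[
\nu^D_\lambda(A):=E\bigl[\widehat Z^D(A)(1-\e^{-\lambda|Z^D|})\bigr]/\ell(\lambda),
\quad\text{which obey}\quad
\nu^D_\lambda(v)=\frac{\LL(\lambda Z^D(v))}{\ell(\lambda)}+o(1).
\]
By (I4), any sequence $\lambda\downarrow0$ has a subsequence along which
$\nu^S_\lambda$ converges vaguely on $S$ to some $\nu^S$. We work along it. By
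\eqref{E:square} and the last display, for each square $Q=a+sS$ the measures
$\nu^Q_\lambda$ tend to the image $\nu^Q$ of $s^4\nu^S$ under $x\mapsto a+sx$.

Let $Q\subseteq D$ and $v\in C_c^+(Q)$. By Theorem~\ref{T:GM},
$Z^D(v)\laweq Z^Q(v\e^{\alpha\Phi})$ with $\Phi:=\Phi^{D,Q}$. Conditioning on
$\Phi$, we get
\begin{equation}\label{E:nu}
\nu^D_\lambda(v)\longrightarrow E\,\nu^Q(v\e^{\alpha\Phi})
=\int v\,\rad_D^2\,\rad_Q^{-2}\,\dd\nu^Q .
\end{equation}
The convergence is dominated by a multiple of
$1\vee\|v\e^{\alpha\Phi}\|_\infty$, which is integrable by Fernique's theorem.
The left-hand side of \eqref{E:nu} does not involve $Q$. Taking $D$ to contain
two given squares, we see that the measures $\rad_Q^{-2}\nu^Q$ agree on
overlaps. They thus patch to a Radon measure on $\C$. This measure is
translation invariant, so it equals $c_\star\leb$ for some $c_\star\ge0$.

A partition of unity now gives $\nu^D_\lambda(v)\to c_\star\int v\rad_D^2$ for
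all $v\in C_c^+(D)$. This extends to $v=1_A$ for any Borel $A\subseteq D$.
Indeed, $1_A$ agrees with some $v\in C^+_c(D)$, $v\le1$, off a set $A'$ of
arbitrarily small area, and $\limsup\nu^D_\lambda(A')\le C\leb(A')^{1/2}$ by
\eqref{E:smallZ}. The case $A=D=S$ reads $c_\star\int_S\rad_S^2=C_\star$. So
$c_\star$ is positive and does not depend on the subsequence, which proves
\eqref{E:tail}.

If $\leb(D\cap\partial A)=0$, then Theorem~\ref{T:limit} and \eqref{E:small}
show that the probability in \eqref{E:argmax} tends to the probability that the
highest point of $\Cox(Z^D)$ lies in $A\times(t,\infty)$. This equals
$\ell(\lambda)\nu^D_\lambda(A)$ for $\lambda=\alpha^{-1}\e^{-\alpha t}$, and
$\ell(\lambda)\sim t\e^{-\alpha t}$.
\end{proof}

\section{Representation by derivative approximations}\label{S:unique}

Let $\{M^D\}$ obey (M1--M4). We keep the notation of Section~\ref{S:conf}, with
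$f$ the identity, and compute $\LL(Y_r)$. Two short lemmas are needed; they are
proved in Section~\ref{S:lemmas}.

\begin{lemma}\label{L:Mtame}
The measure $M^\D$ is tame.
\end{lemma}

\begin{lemma}\label{L:sup}
For compact $K\subset D$, we have $\sup_Ka_r\to0$ in probability as
$r\downarrow0$.
\end{lemma}

\subsection{Proof of Theorem~\ref{T:unique}}
The function $\Psi(\lambda):=-\log E\e^{-\lambda W}$ is concave, with
$\Psi(0)=0$. By (M4) and Lemmas~\ref{L:tame} and~\ref{L:Mtame}, as
$\lambda\downarrow0$,
\begin{equation}\label{E:Psi}
\Psi(\lambda)\sim c\,\theta_\epsilon\pi\epsilon^2\ell(\lambda),\qquad
E[(1\wedge\lambda W)^2]=o(\Psi(\lambda)).
\end{equation}
Here $\theta_\epsilon$ is the mean of $\rad_\D^2$ over $\epsilon\D$, which tends
to one as $\epsilon\downarrow0$. Fix a compact $K\subset D$, let $x_i$ enumerate
$\Pi_r\cap K$, and write $a_i:=a_r(x_i)$ and $b_i:=B(x_i,\epsilon r)$. By
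Lemma~\ref{L:sup}, with probability tending to one, $\mu^D_r$ has density
$r^{-2}\ell(a_r)$ on $K$.

\smallskip\noindent
\textsl{Step 1: $\Sigma_r:=\sum_i\Psi(a_i)$ and $\mu^D_r(K)$ are tight as
$r\downarrow0$.} For $s\in(0,1)$, concavity and Proposition~\ref{P:key} give
\[
\LL(s\Sigma_r)\le\LL\Bigl(\sum_i\Psi(sa_i)\Bigr)
=\LL\Bigl(s\sum_ia_iW_i\Bigr)\le\e^{8\epsilon}\LL\bigl(sM^D(D)\bigr).
\]
The right-hand side tends to zero with $s$, so $\Sigma_r$ is tight. By
Lemma~\ref{L:sample} and Chebyshev's inequality, on $\{\sup_Ka_r\le1\}$ the
conditional probability given $h$ that $\Sigma_r<\frac12E(\Sigma_r|h)$ is at
most $C/E(\Sigma_r|h)$. Hence $E(\Sigma_r|h)=\rho r^{-2}\int_K\Psi(a_r)$ is
tight. By \eqref{E:Psi}, so is $\mu^D_r(K)$.

\smallskip\noindent
\textsl{Step 2: $M^D$ has no atoms.} (For $Z^D$ this is already known.) For a
measure $M$, let $M^{[2]}:=\sum_xM(\{x\})^2\delta_x$. Then
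$(\e^{\alpha\Phi}M)^{[2]}=\e^{2\alpha\Phi}M^{[2]}$ and $M^{[2]}(b)\le M(b)^2$.
So the proof of Proposition~\ref{P:key}, with $2\alpha$ in place of $\alpha$,
gives
\[
\LL\Bigl(\sum_i(M^D)^{[2]}(b_i)\Bigr)
\le\e^{32\epsilon}\LL\Bigl(\sum_i(a_iW_i)^2\Bigr).
\]
By \eqref{E:Psi} and Lemma~\ref{L:sup}, the conditional mean of
$1\wedge\sum_i(a_iW_i)^2$ given $h$ and $\Pi_r$ is $o(1)\Sigma_r$, where
$o(1)\to0$ in probability. By Step~1, both sides of the display therefore tend
to zero. On the other hand, given $M^D$, an atom in the interior of $K$ lies in
$\bigcup_ib_i$ with probability $p>0$ for all small $r$. So a.s.\ there is no
such atom, and $K$ was arbitrary.

\smallskip\noindent
\textsl{Step 3: the limit.} Let $u\in C_c^+(D)$ and $K:=\supp u$. By Step~2,
\eqref{E:main} applies. Integrating out the $W_i$ in \eqref{E:XY}, we get
$\LL(Y_r)=\LL(T_r)$ for $T_r:=\sum_i\Psi(u(x_i)a_i/p)$. Since
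$\ell(wa)=w\ell(a)+a\ell(w)$, it follows from \eqref{E:Psi} that
\[
\Psi(wa)=\bigl(c\,\theta_\epsilon\pi\epsilon^2w+o(1)\bigr)\ell(a),\qquad a\downarrow0,
\]
uniformly for $w\ge0$ in a bounded set. Recalling that $p=\rho\pi\epsilon^2$, we
obtain from Lemmas~\ref{L:sample} and~\ref{L:sup} that
\[
E(T_r|h)=c\,\theta_\epsilon\,\mu^D_r(u)+o(1)\,\mu^D_r(K),\qquad
\Var(T_r|h)=o(1)\,\mu^D_r(K).
\]
By Step~1, $\LL(Y_r)-\LL(c\,\theta_\epsilon\mu^D_r(u))\to0$. In view of
\eqref{E:main}, every limit point $L$ of $\LL(c\mu^D_r(u))$ obeys
$L\asymp_\delta\LL(M^D(u))$ with $\delta=8\epsilon+|\log\theta_\epsilon|$.
Letting $\epsilon\downarrow0$ proves that $c\mu^D_r\to M^D$ in law.

By Theorems~\ref{T:GM} and~\ref{T:tail}, this applies also to $\{Z^D\}$, with
$c=c_\star$. The last assertion follows. \qed

\subsection{Proofs of the two lemmas}\label{S:lemmas}

\begin{proof}[Proof of Lemma~\ref{L:Mtame}]
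Cut $2\D$ along the unit circle and apply (M3). Then
$(M^{2\D}(\D),|M^{2\D}|)$ has the law of $(X,X+R)$, where
$X=M^\D(\e^{\alpha\Phi})$, the mass $R$ of the annulus is finite, and $(\Phi,R)$
is independent of $M^\D$. Subtracting (M4) at $\lambda=2/t$ from (M4) at
$\lambda=1/t$ gives
\[
E\bigl[X\e^{-(X+R)/t}(1-\e^{-(X+R)/t})\bigr]=o(\log t).
\]
Hence $P(t\le X\le2t,\,R\le t)=o(t^{-1}\log t)$. Summing this over
$t,2t,4t,\dots$ shows that $P(X\ge t,\,R\le t)=o(t^{-1}\log t)$. By
\eqref{E:sym}, the last probability is at least
$P(|M^\D|>t)\,[\frac12-P(R>t)]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:sup}]
This is the usual first moment bound. For $x\in K$ let $\xi:=\log a_r(x)$ and
$R:=\alpha\sup_{y\in B(x,r)}|h_r(y)-h_r(x)|$. Let $\widetilde P$ have density
proportional to $\e^\xi$. Since $E\e^\xi=r^2\rad_D(x)^2$, for $\delta>0$ we have
\[
P\Bigl(\sup_{B(x,r)}a_r>\delta\Bigr)
\le r^2\rad_D(x)^2\,\widetilde E\bigl[\e^{-\xi}1_{\{\xi+R>\log\delta\}}\bigr].
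\]
By \eqref{E:cov}, $\Var(h_r(y)-h_r(z))\le C|y-z|/r$ on $B(x,r)$, and passing to
$\widetilde P$ shifts these increments by $O(1)$. By the Dudley and
Borell-Tsirelson inequalities, $R$ has uniformly Gaussian tails under
$\widetilde P$. The integrand is at most $\e^R/\delta$, so it is uniformly
integrable. It tends to zero in $\widetilde P$-probability, because $\xi$ is
Gaussian with diverging variance and so $|\xi|\to\infty$ in probability. The
bound is thus $o(r^2)$, uniformly in $x\in K$. Cover $K$ by $O(r^{-2})$ such
discs.
\end{proof}

\section{Identification with Liouville Quantum Gravity}\label{S:LQG}

We have shown that $Z^D$ is $c_\star$ times the limit in law of \eqref{E:mu}. It
remains to compare this with the definition \eqref{E:SH}. For bounded simply
connected $D$, Powell~\cite[Theorem~1.1]{Powell} proved that the derivative
approximations built from a general class of mollifiers, which includes the
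uniform law on a disc, converge to the critical measure of~\cite{DRSV}. In our
notation, this says that
\begin{equation}\label{E:Powell}
\bigl(\alpha\Var h_r(x)-h_r(x)\bigr)\,
\e^{\alpha h_r(x)-\frac12\alpha^2\Var h_r(x)}\rad_D(x)^2\dd x
\ \longrightarrow\ M^D_\infty
\end{equation}
in law, vaguely on $D$. (Those papers work with $h/\sqrt g$, for which the limit
in the normalization \eqref{E:SH} is $\sqrt{2/\pi}$ times the derivative limit.
Since $\sqrt{2/\pi}=\sqrt g$, no constant appears in \eqref{E:Powell}.)

\begin{proof}[Proof of Theorem~\ref{T:LQG}]
By \eqref{E:cov}, the density in \eqref{E:Powell} equals
$\alpha^{-1}r^{-2}a_r[\log(1/a_r)+4\log\rad_D]$. By Lemma~\ref{L:sup}, on
compact sets this is $\alpha^{-1}+o(1)$ times the density of $\mu^D_r$. As
$\alpha=\sqrt{2\pi}$, Theorem~\ref{T:unique} gives the claim for simply
connected $D$, and in particular for squares.

For general $D$, let $U$ be a finite union of disjoint squares $Q_j$ with
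closures in $D$. The difference $p^D_s-p^U_s$ is bounded on compact subsets of
$U\times U$, uniformly in $s\le1$. So $G^D_t-G^U_t\to C^{D,U}$ locally
uniformly, and the ratio of the deterministic factors in \eqref{E:SH} for $D$
and for $U$ tends to one. Apply Lemma~\ref{L:Kahane} to the fields
$\alpha\phi^D_t$ and $\alpha(\phi^U_t+\Phi^{D,U})$ and let $t\to\infty$. This
shows that the restriction of $M^D_\infty$ to $U$ has the law of
$\e^{\alpha\Phi^{D,U}}\sum_jM^{Q_j}_\infty$, with independent ingredients.

Countably many squares cover $D$, so the case of a single square shows that
$M^D_\infty$ a.s.\ does not charge a given null set. Hence $M^D_\infty$ is
carried by the squares in \eqref{E:Z}, and $c_\star\sqrt{2\pi}\,M^D_\infty$ has
the law of the right-hand side of \eqref{E:Z}.
\end{proof}

\section*{Appendix: Convergence of the binding field}

\begin{proof}[Proof of Lemma~\ref{L:bind}]
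Let $X$ be simple random walk and $\tau$ its exit time from $D_N$. We first show
that, for $x\in D$ and bounded continuous $w\colon\C\to\R$,
\[
w_N(x):=E^{\lfloor Nx\rfloor}w(X_\tau/N)\longrightarrow\int\omega^D(x,\dd z)\,w(z).
\]
The functions $w_N$ are bounded and discrete harmonic. By the interior
estimates of~\cite[Section~6.3]{LL}, every subsequence has a further
subsequence converging locally uniformly to a harmonic function on $D$. It
suffices to check that any such limit has boundary values $w$.

Fix $z\in\partial D$ and let $\delta>0$ be less than half the diameter of the
component of $\partial D$ containing $z$. A lattice loop in $B(Nz,\delta N)$
that surrounds $Nz$ meets $N\partial D$, and so by \eqref{E:adm} it has a vertex
outside $D_N$. By Donsker's theorem, while crossing a large dyadic annulus
around $Nz$ the walk makes a loop around $Nz$ with probability bounded below. So
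for fixed $k$ and large $N$, a walk started within $2^{-k}\delta N$ of $Nz$ has
$X_\tau\in B(Nz,\delta N)$ with probability at least $1-C\e^{-k/C}$. This
identifies the boundary values.

Next, by~\cite[Sections 4.4 and 4.6]{LL},
\[
\Cov(h^{D_N}_x,h^{D_N}_y)=E^x\mathfrak a(X_\tau-y)-\mathfrak a(x-y),
\]
where the potential kernel obeys $\mathfrak a(x)=g\log|x|+c_0+o(1)$ as
$|x|\to\infty$. Subtract the same formula for $U_N$. The terms
$\mathfrak a(x-y)$ and $g\log N+c_0$ cancel, so the covariance of $\varphi_N$ is
locally bounded on $U\times U$ and tends to $C^{D,U}$.

The interior estimates bound the supremum and the Lipschitz constant of
$\varphi_N$ on a compact subset of $U$ by a constant times the average of
$|\varphi_N|$ over a slightly larger one. Both are therefore tight. Every
subsequential limit of $\varphi_N$ is centered Gaussian with covariance
$C^{D,U}$ and has harmonic sample paths. This proves both the existence of
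$\Phi^{D,U}$ and the convergence.
\end{proof}

\end{document}
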